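\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\bA}{\mathbb A}\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fc}{\mathfrak c}\newcommand{\fd}{\mathfrak d}\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fz}{\mathfrak z}
\newcommand{\tk}{\mathbf k}\newcommand{\tm}{\mathbf m}\newcommand{\tM}{\mathbf M}
\newcommand{\tY}{\mathbf Y}\newcommand{\ve}{\varepsilon}
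\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}\DeclareMathOperator{\ord}{ord}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Low-lying zeros weighted by higher powers of central values]{Low-lying zeros of Hilbert modular $L$-functions weighted by third, fourth and fifth powers of central values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wei, Yang and Zhao computed the one-level density of Hilbert modular $L$-functions weighted by $L(1/2,\pi)^r$ for $r\le3$, with Fourier support in $(-1/2,1/2)$ when $r=3$. For fixed weight and large prime level we reach $(-2/3,2/3)$ for $r=3$ and $(-1/2,1/2)$ for $r=4$. For almost all prime levels we reach $(-1,1)$ for $r=3,4$ and $(-1/2,1/2)$ for $r=5$. The densities are those conjectured by Fazzari. With harmonic weights the results are unconditional, over every totally real field.
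\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Katz and Sarnak predicted that the zeros near $s=1/2$ in a family of $L$-functions follow the eigenvalue statistics of a classical compact group. For holomorphic newforms this group is orthogonal \cite{ILS}. The statistics change when each form is weighted by its central value, as was found by Kowalski, Saha and Tsimerman \cite{KST} and by Knightly and Reno \cite{KR}.

Fix a totally real field $F$ and a weight $\tk=(k_v)_{v\mid\infty}$ with all $k_v\ge4$ even. Let $\fq$ be a prime ideal of norm $Q$, and let $\cF(\fq)$ be the set of cuspidal representations of $\mathrm{PGL}_2(\bA_F)$ of weight $\tk$ and conductor $\fq$. A \emph{test function} is an even Schwartz function $\Phi$ with $\hat\Phi$ compactly supported. It is entire, so the sum
\[
D(\pi;\Phi)=\sum_{\gamma}\Phi\Big(\frac{\gamma}{2\pi}\log c_\pi\Big),\qquad c_\pi=Q\prod_v k_v^2,
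\]
over the non-trivial zeros $1/2+i\gamma$ of $L(s,\pi)$ makes sense without the Generalized Riemann Hypothesis (GRH). Fazzari \cite[Conjecture 2.1]{Faz} conjectured that its average with weight $L(1/2,\pi)^r$ tends to $\int\Phi W_r$, where
\begin{align}
W_r(x)&=1+\int_0^1(1-2g_r(u))\cos(2\pi xu)\,du,\notag\\
g_r(u)&=r-2\sum_{j=0}^{r-2}(-1)^j\binom{2j}{j}\binom{r+j}{2j+2}u^{2j+1}.\label{gr}
\end{align}
(In his notation, $2\binom{2j}{j}\binom{r+j}{2j+2}=r(r-1)c_{j+1,r-1}/(2j+1)$.) For example,
\[
g_3=3-6u+4u^3,\quad g_4=4-12u+20u^3-12u^5,\quad g_5=5-20u+60u^3-84u^5+40u^7.
\]
He verified this for $r\le4$ in a family of quadratic twists, assuming GRH and the Ratios Conjecture. Without the Ratios Conjecture, Wei, Yang and Zhao \cite[Theorems A and B]{WYZ} proved it for $\cF(\fq)$ when $r=1,2,3$ and $\supp\hat\Phi\subset(-\alpha,\alpha)$, with $\alpha=1/2,1/4,1/2$ respectively. They let the weight vary when $r\le2$ and fix it when $r=3$.

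\subsection{Main Results}
Call a set of primes \emph{sparse} if, for some $\eta>0$, it has $O(X^{1-\eta})$ elements of norm at most $X$. Put
\[
\alpha_3^*=\tfrac23,\quad\alpha_4^*=\tfrac12,\qquad\qquad\beta_3^*=\beta_4^*=1,\quad\beta_5^*=\tfrac12 .
\]

\begin{thmx}\label{A}
The relation
\begin{equation}\label{main}
\lim_{Q\to\infty}\Big(\sum_{\pi\in\cF(\fq)}\frac{L(1/2,\pi)^r}{L(1,\pi,\Ad)}\Big)^{-1}\sum_{\pi\in\cF(\fq)}\frac{L(1/2,\pi)^r}{L(1,\pi,\Ad)}D(\pi;\Phi)=\int_\bR\Phi(x)W_r(x)\,dx
\end{equation}
holds unconditionally in the following cases.
\begin{enumerate}
\item $r\in\{3,4\}$, $\supp\hat\Phi\subset(-\alpha_r^*,\alpha_r^*)$, and $\fq$ runs through all primes.
\item $r\in\{3,4,5\}$, $\supp\hat\Phi\subset(-\beta_r^*,\beta_r^*)$, and $\fq$ avoids a sparse set depending on $\supp\hat\Phi$.
\end{enumerate}
\end{thmx}

\begin{thmx}\label{B}
Assume GRH for $L(s,\pi)$, $\pi\in\cF(\fq)$. Then Theorem \ref{A} remains true with both factors $L(1,\pi,\Ad)^{-1}$ deleted.
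\end{thmx}

\begin{remark}
The hypothesis of Theorem \ref{B} is also made in \cite[\S1.1]{WYZ}. We use it only through the bound $D(\pi;\Phi)\ll\log Q$.
\end{remark}

\begin{remark}
For $r=3,4$, case (2) covers the whole range before $\hat W_r$ jumps at $\pm1$. We do not pass that point. Nor do we treat $r=5$ for every prime, $r\ge6$, or varying weight. We claim nothing new for $r=1,2$.
\end{remark}

Both theorems rest on moments with long twists. Let $\omega_\pi=c/(QL(1,\pi,\Ad))$, with $c=c(F,\tk)$ chosen so that $\sum_\pi\omega_\pi\to1$, and put
\[
M_r(\fn)=\sum_{\pi\in\cF(\fq)}\omega_\pi\lambda_\pi(\fn)L(1/2,\pi)^r,\qquad
\cR_r(\fq;L)=\sum_{N(\fn)\le L}\frac{|M_r(\fn)-P_r(\fn)|}{N(\fn)^{1/2}} .
\]
Here $P_r(\fn)$, defined in \eqref{Pr}, is the full main term predicted by the recipe of \cite{CFKRS}.

\begin{thmx}\label{C}
For every prime $\fq$,
\[
\cR_3(\fq;L)\ll L^{3/2}Q^{-1+\ve}\quad(L<Q),\qquad \cR_4(\fq;L)\ll L^{1/2}Q^{-1/4+\ve}\quad(L\le Q^{1/2}).
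\]
Moreover,
\[
\sum_{X<N(\fq)\le2X}\cR_r(\fq;L)\ll X^{1+\ve}\times
\begin{cases}(L/X)^{1/2}&\text{if } r=3,4\text{ and }L\le X,\\ (L/X^{1/2})^{1/8}&\text{if } r=5\text{ and }L\le X^{1/2-\ve}.\end{cases}
\]
\end{thmx}

We also obtain two cases of \cite[Conjecture B]{WYZ} in the level aspect.

\begin{thmx}\label{D}
Fix a prime $\fp$. Let $r=4$, or let $r=5$ and let $\fq$ avoid a sparse set. As $Q\to\infty$, the $\lambda_\pi(\fp)$, weighted by $\omega_\pi L(1/2,\pi)^r$, equidistribute for the probability measure on $[-2,2]$ proportional to $(1-xN(\fp)^{-1/2}+N(\fp)^{-1})^{-r}\sqrt{4-x^2}\,dx$.
\end{thmx}

\begin{remark}
Over $\mathbb Q$ the twisted fourth moment was first evaluated by Kowalski, Michel and VanderKam \cite{KMV}. The reciprocity between its level and its twist is due to Blomer and Khan \cite{BK}; Zacharias \cite{Zac} and Yang \cite{Yan} gave versions over number fields. The two periods we use come from Michel and Venkatesh \cite{MV}, and regularization by a Hecke operator appears in Nelson \cite{Nel}.

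Estimating the dual eigenvalue at $\fq$ individually would give only $1/2-7/64$ in place of $\alpha^*_4$. We avoid this loss, and reach $\beta_4^*$ and $\beta_5^*$, by a sharp bound for the eighth moment over all conductors. Its proof uses the exchange of a level with its complementary divisor, from Deshouillers and Iwaniec \cite{DI} and Baluyot, Chandee and Li \cite{BCL}, who anticipate applications to sixth and eighth moments. It also uses a recursion in the manner of \cite{HB,Li2} and analytic newvectors as in \cite{JN}.
\end{remark}

\subsection{Paper Outline and Notations}
We prove Theorem \ref{C} in \S\ref{s2}, Theorem \ref{D} in \S\ref{s3}, and Theorems \ref{A} and \ref{B} in \S\ref{s4}.

Let $d$ be the degree of $F$, $\fd$ its different, $\psi$ the standard character of $F\backslash\bA$, and $\cC=F^\times\backslash\bA^\times$. The divisor functions are $\tau$ and $\tau_4$, and $C(\cdot)$ is the analytic conductor. The small number $\ve$ may change between occurrences, and $A$ in an exponent is arbitrarily large. Implied constants may depend on $F,\tk,\ve,A$.

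Let $G=\mathrm{PGL}_2$, with Borel subgroup $B$, unipotent radical $U$, and Weyl element $w$. Write $a(y)=\operatorname{diag}(y,1)$, and $n(u)$, $\bar n(u)$ for the upper and lower unipotent matrices. Let $K=K_\infty K_f$ with $K_\infty=\mathrm{PSO}(2)^d$ and $K_f=G(\hat\cO)$. Let $K_0(\fc)\subset K_f$ be the Hecke congruence subgroup and $i(\fc)$ its index. For a function $\phi$ on $[G]=G(F)\backslash G(\bA)$, put $\phi^g(x)=\phi(xg)$ and let $\cW_\phi$ be its Whittaker function. We use the following facts.
\begin{enumerate}
\item[(F1)] For $\pi\in\cF(\fq)$, $|\lambda_\pi(\fm)|\le\tau(\fm)$ \cite{Bla} and $L(1/2,\pi)\ge0$ \cite{Guo}.
\item[(F2)] For cuspidal $\sigma$ on $G$, the Satake parameters are at most $N(\fp)^{7/64}$ in modulus \cite{BB}. Also $L(1,\sigma,\Ad)=C(\sigma)^{o(1)}$ \cite{BH} and $L(1+\ve,\sigma\times\sigma)\ll C(\sigma)^\ve$ \cite{Li1}.
\item[(F3)] Let $S$ contain the places dividing $\fd\infty$, and let $\phi\in\sigma$ be spherical outside $S$. Then $\int_{F_S^\times}|\cW_\phi(a(y)g)|^2d^\times y$ is independent of $g\in G(F_S)$ and equals $e^{O(|S|)}\|\phi\|^2/L(1,\sigma,\Ad)$ \cite[\S2.2]{MV}. For the unitary Eisenstein series $\chi\boxplus\bar\chi$ the denominator is $|L(1,\chi^2)|^2\gg C(\chi)^{-\ve}$.
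\item[(F4)] For finite $v$ and unitary $\chi$, the bounds for Kloosterman and Gauss sums read
\[
\int_{\cO_v^\times}\psi(by+b'/y)\,d^\times y\ll\max(1,|b|,|b'|)^{-1/2},\quad \int_{\cO_v^\times}\psi(by)\chi(y)\,d^\times y\ll\max(1,|b|)^{-1/2}.
\]
\item[(F5)] An adelic box $\{|x_v|\le X_v\}$ contains $O(\prod X_v)$ elements of $F^\times$.
\end{enumerate}

\section{Moments of Central $L$-values}\label{s2}

\subsection{The Main Terms}
Put $\gamma(z)=(N(\fd)(2\pi)^{-d})^z\prod_v\Gamma(z+k_v/2)/\Gamma(k_v/2)$. The function $\xi_\pi(z)=Q^{z/2}\gamma(z)L(1/2+z,\pi)$ is even or odd. Throughout, $\epsilon$ runs over the vectors in $\{\pm1\}^r$ with product $1$. The shifted moment
\[
M_r(\alpha;\fn)=\sum_\pi\omega_\pi\lambda_\pi(\fn)\xi_\pi(\alpha_1)\cdots\xi_\pi(\alpha_r)
\]
is then invariant under $\alpha\mapsto\epsilon\alpha=(\epsilon_i\alpha_i)_i$. Define $Z_r$ and $A_r$ by
\begin{align*}
Z_r(\alpha;\fn)&=\prod_\fp\frac2\pi\int_0^\pi\frac{\sin((1+\ord_\fp\fn)\theta)\sin\theta\,d\theta}{\prod_i\big(1-2N(\fp)^{-1/2-\alpha_i}\cos\theta+N(\fp)^{-1-2\alpha_i}\big)}\\
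&=A_r(\alpha;\fn)\prod_{i<j}\zeta_F(1+\alpha_i+\alpha_j),
\end{align*}
and let $Y_r=Z_r\prod_i\gamma(\alpha_i)$. Expanding the Euler factors shows that $A_r$ is holomorphic for $\Re\alpha_i>-1/4$, that $A_r(0;\fn)>0$, and that
\begin{equation}\label{Abound}
A_r(\alpha;\fn)\ll\tau(\fn)^{O(1)}N(\fn)^{-1/2+\eta}\qquad(\Re\alpha_i\ge-\eta,\ 0\le\eta\le1/8).
\end{equation}
For $\Re z>\eta$ the Hecke relations give
\begin{equation}\label{rec}
Z_{r+1}(\alpha,z;\fn)=\sum_\fm N(\fm)^{-1/2-z}\sum_{\fe\mid(\fm,\fn)}Z_r(\alpha;\fm\fn\fe^{-2}).
\end{equation}
The predicted main term is
\begin{equation}\label{Pr}
P_r(\alpha;\fn)=\sum_\epsilon Q^{\epsilon\cdot\alpha/2}\,Y_r(\epsilon\alpha;\fn),\qquad P_r(\fn)=P_r(0;\fn).
\end{equation}
It is holomorphic near $0$. Indeed $\prod_{i<j}(\alpha_i+\alpha_j)^{-1}=\Delta(\alpha)/\Delta(\alpha^2)$, where $\Delta$ is the Vandermonde determinant, and the sum of the numerators over $\epsilon$ vanishes whenever $\alpha_i=\pm\alpha_j$.

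For $\varphi$ holomorphic near $0$, the same identity gives
\begin{equation}\label{det}
\Sigma[\varphi]:=\sum_\epsilon\frac{\prod_i\varphi(\epsilon_iz_i)}{\prod_{i<j}(\epsilon_iz_i+\epsilon_jz_j)}\bigg|_{z=0}=2^{r-1}\det\big([z^{2i}]\,z^j\varphi(z)\big)_{0\le i,j<r}.
\end{equation}
To see this, note that the numerator is $2^{r-1}$ times a sum of two determinants, formed from the even and from the odd parts of the $z^j\varphi(z)$. The second is divisible by $z_1\cdots z_r\Delta(z^2)$. For $\varphi=e^z$, \eqref{det} is a positive multiple of the Wronskian of $1,x^2,\dots,x^{2r-2}$ at $x=1$, and so is positive.

Write $P_r(\fn)$ as the mean of $P_r(2z/\log Q;\fn)$ over the torus $|z_j|=j$. With $\ell_r=(\log Q)^{r(r-1)/2}$ and a constant $C_r>0$, we obtain
\begin{equation}\label{Pasy}
P_r(\fn)\ll\frac{\tau(\fn)^{O(1)}\ell_r}{N(\fn)^{1/2}}\quad(N(\fn)\le Q^2),\qquad P_r(\fn)\sim C_rA_r(0;\fn)\ell_r\quad(\fn\text{ fixed}).
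\end{equation}
By the next lemma, it will suffice to compute one term of \eqref{Pr}.

\begin{lemma}\label{sym}
Fix $\fn$. Let $C_\epsilon(\alpha)$ be independent of $\fq$, and holomorphic on a connected neighbourhood of $0$ with finitely many hyperplanes removed. Suppose that $C_{(1,\dots,1)}=Y_r(\cdot\,;\fn)$, and that $M_r(\alpha;\fn)=\sum_\epsilon C_\epsilon(\alpha)Q^{\epsilon\cdot\alpha/2}+o(1)$ for small purely imaginary $\alpha$. Then $C_\epsilon(\alpha)=Y_r(\epsilon\alpha;\fn)$.
\end{lemma}
\begin{proof}
Every large $x$ is $(1+o(1))N(\fq)$ for some prime $\fq$. So a finite sum $\sum c_jQ^{it_j}$ with distinct real $t_j$ tends to $0$ only if all $c_j$ vanish. Apply this to $M_r(\alpha;\fn)-M_r(\epsilon\alpha;\fn)=0$ and continue analytically.
\end{proof}

\subsection{Eisenstein Series}\label{eis}
For $\kappa,\kappa'\in K$ put $H(n(u)a(y)\kappa)=|y|$ and $\|\kappa a(y)\kappa'\|=\prod_v\max(|y_v|,|y_v|^{-1})$. Let $\hgt(x)=\max_{\delta\in G(F)}H(\delta x)$, so that $1\ll\hgt\le\max(H,H^{-1})$. Write $[\kappa]^\tm$ for the character of $K$ of even weight $\tm$. Let $E(x;s,\tm)$ be the Eisenstein series attached to
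\[
H_{s,\tm}(n(u)a(y)\kappa)=\zeta_F(1+2s)|y|^{1/2+s}[\kappa]^\tm .
\]
It is holomorphic for $|\Re s|<1/2$, and entire if $\tm\ne0$. Its Whittaker function at $a(y)$ is a product of local factors. Up to a constant, the finite part is $|y|^{1/2}\sum_{\fm\fm'=y\fd}(N(\fm)/N(\fm'))^s$. The real factors are classical Whittaker functions, proportional to $|y|^{1/2}K_s(2\pi|y|)$ in weight $0$.

Say that $E$ has \emph{type $\eta$} if it is such a series with $|\Re s|<\eta$, translated by a fixed element of $G(\bA_f)$. Let $E^\circ$ be its constant term and $E^\flat=E-E^\circ$. Locally uniformly in $s$, the Fourier expansion gives
\[
E\ll\hgt^{1/2+\eta},\qquad E^\circ\ll H^{1/2+\eta}+H^{1/2-\eta},\qquad E^\flat\ll H^{-A}\ \text{ for }H\ge1 .
\]
For $\mu>1$ define
\[
\tM(x)=H(x)^{1-\mu}+\sum_{1\ne\delta\in B(F)\backslash G(F)}H(\delta x)^\mu .
\]
Then $\tM\ll H^{1-\mu}$ for $H\ge1$. Since $\int_KH(\kappa g)\,d\kappa=1$ and $H(\kappa g)^{\pm1}\le\|g\|$,
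\begin{equation}\label{avg}
\int_K\tM(x\kappa g)\,d\kappa\le\|g\|^{\mu-1}\tM(x),\qquad\int_KH(x\kappa g)^\mu d\kappa\le\|g\|^{\mu-1}H(x)^\mu .
\end{equation}
Let $E,E'$ have types $\eta,\eta'$, and let $\mu\ge1+\eta+\eta'$. Where $H\le1$ we have $\tM\ge1$ and $|E|+|E^\circ|\ll\tM^{(1/2+\eta)/\mu}$. Hence, everywhere,
\begin{equation}\label{maj}
(|E|+|E^\circ|)|E'^\flat|\ll\tM,\qquad(|E|+|E^\circ|)(|E'|+|E'^\circ|)\ll\tM+H^\mu .
\end{equation}
If $\Theta$ is a product of two Eisenstein series, $\Theta^\circ$ denotes the product of their constant terms.

\begin{lemma}\label{L2}
Let $E_1,E_3$ have type $\eta$ and $E_2,E_4$ have type $\eta'$. Put $\Theta_g=E_1^gE_3$ and $\Theta'_g=E_2^gE_4$. For $g\in G(\bA)$ and $Y\ge1$,
\[
\int_{B(F)\backslash G(\bA),\ H\ge1/Y}(|\Theta'_g|+|\Theta_g'^\circ|)\,|\Theta_g-\Theta_g^\circ|\,dx\ll Y^{O(1)}\|g\|^{\eta+\eta'+\ve}.
\]
\end{lemma}
\begin{proof}
Take $\mu=1+\eta+\eta'+\ve$. By \eqref{maj} at $xg$, the integrand is at most $Y^{O(1)}$ times
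\[
H(x)^{1+\eta+\eta'}\tM(xg)+H(x)^{-A}\big(\tM(xg)+H(xg)^\mu\big).
\]
Replace $x$ by $x\kappa$ and average using \eqref{avg}. This leaves $Y^{O(1)}\|g\|^{\mu-1}H^{1-\ve}$, to be integrated against $H^{-2}dH$.
\end{proof}

Let $\fn$ be prime to $\fq$, and let $S$ be the set of places dividing $\fn\infty$. Define $f=f_\infty f_\fn$ on $G(F_S)$ as follows. The factor $f_\fn$ is $N(\fn)^{-1/2}$ times the indicator of the integral matrices with determinant ideal $\fn$, so that it acts by $\lambda_\pi(\fn)$. The factor $f_\infty$ is the normalized conjugate matrix coefficient of the lowest weight vector of the discrete series of weight $\tk$. Right convolution $R(f_\infty)$ is the orthogonal projection onto holomorphic cusp forms of weight $\tk$. The function $|f|$ is bi-$K$-invariant, and $f_v(g)\ll\|g\|^{-k_v/2}\le\|g\|^{-2}$ for $v\mid\infty$. So $|f_\infty|$ has mass $O(\prod Y_v^{-1})$ on $\{\|g_v\|\asymp Y_v\}$, and
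\begin{equation}\label{fint}
\int|f(g)|\,\|g\|^c\,dg\ll N(\fn)^{1/2+c+\ve}\qquad(-1\le c<1).
\end{equation}
By \eqref{avg}, truncation and dominated convergence, $R(f_\infty)$ also projects functions of size $O(\hgt^\mu)$, $\mu<2$, onto cusp forms.

For a function $b$ on integral ideals put
\[
\cW[b](n(u)a(y)\kappa)=\psi(u)[\kappa]^\tk|y|^{1/2}b(y\fd)\prod_{v\mid\infty}y_v^{(k_v-1)/2}e^{-2\pi y_v}\mathbf 1_{y_v>0}.
\]
There are constants $c_0,c_1>0$ with
\begin{equation}\label{Wb}
\langle\cW[b],\cW[b']\rangle_{U\backslash G}=c_0\sum_\fm b(\fm)\overline{b'(\fm)},\qquad\int_{\bA^\times}\cW[b](a(y))|y|^zd^\times y=c_1\gamma(z)\sum_\fm\frac{b(\fm)}{N(\fm)^{1/2+z}} .
\end{equation}
Let $\phi_\pi$ be the newform whose Whittaker function is $\cW[\lambda_\pi]$ on $B(\bA)$. By Rankin--Selberg theory, $\|\phi_\pi\|^2$ is a constant times $L(1,\pi,\Ad)Q/(Q+1)$. Petersson's formula \cite{KL} therefore gives
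\begin{equation}\label{Pet}
\omega_\pi=\frac{c_0}{(Q+1)\|\phi_\pi\|^2},\qquad\sum_\pi\omega_\pi\lambda_\pi(\fm)\to\mathbf 1_{\fm=\cO}\quad(\fm\text{ fixed}).
\end{equation}

From now on $E_1,E_2,E_3,E_4$ have parameters $s_1,s_2,s_3,s_4$, weights $\tk,0,-\tk,0$, and Whittaker functions $\cW_i$. We take $s$ in
\[
\cD=\{|\Re s_1|,|\Re s_3|<3/4,\quad|\Re s_2|,|\Re s_4|<1/8\}
\]
and put $\alpha_1=s_1+s_2$, $\alpha_2=s_1-s_2$. The finite part of $H_{s_1,\tk}\cW_2$ at $a(y)$ is proportional to $|y|^{1/2}Z_2(\alpha_1,\alpha_2;y\fd)$. In $L^2(U(F_\infty)\backslash G(F_\infty),\psi)$, the operator $R(f_\infty)$ projects onto the line spanned by the infinite part of $\cW[b]$. Thus for $\Re s_1>|\Re s_2|-1/2$,
\begin{equation}\label{J}
R(f_\infty)(H_{s_1,\tk}\cW_2)=J(s_1,s_2)\,\cW[Y_2(\alpha_1,\alpha_2;\cdot)].
\end{equation}
Up to zero-free holomorphic factors, $J$ is $\prod_v\int_0^\infty y^{k_v/2+s_1}e^{-2\pi y}K_{s_2}(2\pi y)\,d^\times y$. This is a quotient of gamma functions, holomorphic and zero-free on $\cD$.

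Let $t$ be the inverse of a uniformizer at $\fq$, so $|t|=Q$, and let $h=a(t)$.

\begin{lemma}\label{proj}
For $s\in\cD$,
\[
R(f)(E_1^hE_2)=J(s_1,s_2)Q^{1/2}\sum_\pi\omega_\pi\lambda_\pi(\fn)\xi_\pi(\alpha_1)\xi_\pi(\alpha_2)\phi_\pi+\phi_{\rm old}.
\]
Here $\phi_{\rm old}$ is a combination of the forms $\phi,\phi^h$, with $\phi$ in a fixed eigenbasis of level one, whose coefficients are $O(\tau(\fn)Q^{-1/2+\max(|\Re s_1|,|\Re s_2|)})$.
\end{lemma}
\begin{proof}
As $\phi_\pi$ is new, we may replace $E_1^h$ by $E_1^h-Q^{-1/2-s_1}E_1$ in $\langle E_1^hE_2,\phi_\pi\rangle$. The section defining this series is $Q^{1/2+s_1}(1-Q^{-1-2s_1})H_{s_1,\tk}$ on $B(\bA)K_\infty K_0(\fq)$ and vanishes elsewhere. Unfold for large $\Re s_1$, and use \eqref{Wb}--\eqref{J} together with
\[
(1-Q^{-1-2s_1})\sum_\fm Z_2(\alpha_1,\alpha_2;\fm)\lambda_\pi(\fm)=L(\tfrac12+\alpha_1,\pi)L(\tfrac12+\alpha_2,\pi).
\]
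This gives the coefficient of $\phi_\pi$. For $\phi$ of level one, averaging over $K_\fq$ gives
\[
\langle E_1^hE_2,\phi\rangle=\frac{Q^{1/2+s_1}+Q^{1/2-s_1}}{Q+1}\langle E_1E_2,\phi\rangle .
\]
The same holds for $\phi^h$ with $s_2$ in place of $s_1$, and $\langle\phi^h,\phi\rangle\ll Q^{-1/2}$.
\end{proof}

\subsection{Cubic Moment}
The case $r=3$ of Theorem \ref{C} follows from the next result and the Cauchy--Schwarz inequality.

\begin{prop}
We have $M_3(\fn)-P_3(\fn)\ll N(\fn)^{1+\ve}Q^{-1+\ve}$. If $N(\fn)\le X$, then
\[
\sum_{X<N(\fq)\le2X}|M_3(\fn)-P_3(\fn)|^2\ll X^\ve .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the period.} Let $s$ be small and generic, $\alpha_3=s_3$, and $\Theta=E_1^hE_2$. By Lemma \ref{proj} and \eqref{Wb},
\begin{equation}\label{per3}
\int_\cC(R(f)\Theta)(a(y))|y|^{s_3}d^\times y=c_1JQ^{(1-s_3)/2}M_3(\alpha;\fn)+O(\tau(\fn)Q^{-1/2+\ve}).
\end{equation}
Let $\int^*$ be the finite part integral on $\cC$, defined by subtracting powers of $|y|$ at $0$ and at $\infty$. It is translation invariant and annihilates $|y|^z$ for $z\ne0$. By \eqref{avg}--\eqref{fint} with $\mu=3/2$,
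\[
\int|f(g)|\,|(\Theta-\Theta^\circ)(a(y)xg)|\,dg\ll_{\fq,\fn}|y|^{-1/2}\qquad(|y|\ge1,\ x\in\{1,w\}).
\]
The four terms of $\Theta^\circ$ are also integrable against $f$. They grow with $|y|$, while $R(f)\Theta$ decays, so their integrals vanish. Hence the left side of \eqref{per3} is $\int f(g)I(g)\,dg$, where $I(g)=\int^*\Theta(a(y)g)|y|^{s_3}d^\times y$.

Expand $E_1$ at the cusp $\infty$ and $E_2$ at the cusp $0$. The product of the two constant terms has finite part zero, so
\begin{align}
I(g)&=\int^*\big\{E_1^\circ(a(yt)g)E_2(a(y)g)+E_1(a(yt)g)E_2^\circ(wa(y)g)\big\}|y|^{s_3}d^\times y+U_g(t),\label{split}\\
U_g(t)&=\int_\cC E_1^\flat(a(yt)g)E_2^\flat(wa(y)g)|y|^{s_3}d^\times y.\notag
\end{align}
The finite part in \eqref{split} is a combination of $Q^{1/2\pm s_1}$ and $Q^{1/2\pm s_2-s_3}$ with coefficients independent of $\fq$. The coefficient of $Q^{1/2+s_1}$ is the continuation of the Euler product
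\[
\int_{\bA^\times}(H_{s_1,\tk}\cW_2)(a(y)g)|y|^{s_3}d^\times y .
\]
Its factors at $S$ converge absolutely and show that it is $O_{\fn,s}(H(g)^{-\Re s_3})$. The other three coefficients are likewise $O_{\fn,s}(\|g\|^\ve)$. By \eqref{J}, \eqref{Wb} and \eqref{rec}, the integral of the first coefficient against $f$ is $c_1JY_3(\alpha;\fn)$.

\emph{Step 2: an individual bound.} Write $g=a(y_0)n(u)\kappa$, where at each finite place $u_v=0$ or $|u_v|>1$. Put $u_v^*=1$ or $u_v^{-2}$ accordingly, and $u_v^*=(1+u_v^2)^{-1}$ at real places. Then $wn(u)\in n(-uu^*)a(u^*)K$. Let $D_v=|u_v^*|^{-1/2}$ and $D=\prod D_v$. As $H(g)H(wg)=D^{-2}$, we have $D\le\|g\|$. Unfolding gives
\[
U_g(t)=\frac{[\kappa]^\tk}{|y_0|^{s_3}}\sum_{\xi\in F^\times}\int_{\bA^\times}\psi\Big(uy-\frac{uu^*\xi}y\Big)\cW_1(a(yt))\,\cW_2(a(\xi u^*/y))\,|y|^{s_3}d^\times y .
\]
Put $x_v=|\xi tu^*|_v$. The local integral at $v$ is
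\[
\ll x_v^{1/2-\ve}\max(1,|\xi|_v)^{-1/4}.
\]
It vanishes at a finite place unless $\xi tu^*\fd^2$ is integral there, and at a real place the bound has a further factor $(1+x_v)^{-A}$. If $|u_v|\le1$ this is the trivial estimate, and the constant is $1$ for $v\notin S$ of large norm. If $|u_v|>1$, the two coefficients of the phase have product $\asymp|\xi|_v$. We then apply (F4) on each shell $|y|=\text{const}$, or van der Corput's first and second derivative tests in the variable $\log|y|$.

We have $\prod x_v=Q/D^2$ and $\ord_\fq\xi\ge1$. By (F5) there are $O(Q^{-1}\prod X_v)$ admissible $\xi$ with $\max(1,|\xi|_v)\le X_v$ for $v\in S$. Summing over the sizes $X_v$, which are effectively at most $D_v^2$, gives
\begin{equation}\label{Ubound}
U_g(t)\ll(Q\|g\|N(\fn))^\ve\,\frac{Q^{1/2}}D\cdot\frac{D^{3/2}}Q=(Q\|g\|N(\fn))^\ve(D/Q)^{1/2}.
\end{equation}
By \eqref{fint}, Lemma \ref{sym} applies and identifies the four main terms with $P_3(\alpha;\fn)$. Letting $s\to0$, we get
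\begin{equation}\label{err3}
M_3(\fn)-P_3(\fn)\ll Q^{-1/2}\int|f(g)U_g(t)|\,dg+\tau(\fn)Q^{-1+\ve}.
\end{equation}
The first assertion follows from \eqref{Ubound} and \eqref{fint}.

\emph{Step 3: the mean square.} Consider the unitary characters of $\cC$ with conductor dividing $\fc$ and archimedean frequencies at most $Y_v$, where $Y_v\ge1$. They satisfy the large sieve inequality
\begin{equation}\label{LS1}
\int\Big|\sum_{N(\fm)\asymp M,\ (\fm,\fc)=1}b(\fm)\chi(\fm)\Big|^2d\chi\ll\Big(M+N(\fc)\prod Y_v\Big)\sum|b(\fm)|^2 .
\end{equation}
Indeed, these characters are close to $1$ on the set of $y$ with $y_f\in\hat\cO^\times$, $y_f\equiv1\bmod\fc$ and $|y_v-1|\le c/Y_v$, for small $c$. Convolve with this set and apply Plancherel's formula. It remains to count, for given $\fm$, the $\xi\in1+\fc\fm^{-1}$ with $|\xi-1|_v\ll1/Y_v$. By (F5) their number is $O(1+M/(N(\fc)\prod Y_v))$.

Take $s=0$ and omit factors $(X\|g\|)^\ve$. The function $U_g$ is a convolution on $\cC$. Its Mellin transform at $\chi|\cdot|^c$, $c>1/2$, is therefore a product of two Hecke integrals. The places outside $\fn\fd\infty$ contribute $\sum_{(\fm,\fn\fd)=1}\tau_4(\fm)\chi(\fm)N(\fm)^{-1/2-c}$. Any other place contributes, in modulus, $D_v^{2c}$ times the two integrals
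\[
\int_{F_v^\times}\psi(\pm u_vy)\cW_{i,v}(a(y))\chi(y)|y|^cd^\times y\qquad(i=1,2).
\]
By (F4) and stationary phase, for each fixed $c\ge0$ the product of these local contributions is $O(D^{2c-1})$. It vanishes unless the conductor of $\chi$ divides the denominator of $u$. It decays rapidly once a frequency exceeds $D_v$.

Apply Mellin inversion, and let $U_{g,M}$ be the part with $N(\fm)\asymp M$. In this part we may move to any $c\ge0$. The dual of \eqref{LS1} for the sum over $\fq$, followed by \eqref{LS1}, gives
\[
\sum_\fq|U_{g,M}(t)|^2\ll M^\ve\Big(\frac{D^2}{XM}\Big)^{2c}\frac{(X+D)(M+D)}{D^2}.
\]
Take $c=0$ if $M\le D^2/X$, and $c=1$ otherwise. Summing over dyadic $M$,
\[
\Big(\sum_\fq|U_g(t)|^2\Big)^{1/2}\ll(X/D)^{1/2}+(D/X)^{1/2}.
\]
The support of $f_\fn$ has $O(\tau(\fn)N(\fc))$ cosets on which $u$ has denominator $\fc\mid\fn$. Hence $\int|f|D^{-1/2}\ll N(\fn)^\ve$, while $\int|f|D^{1/2}\ll N(\fn)^{1+\ve}$ by \eqref{fint}. Minkowski's inequality in \eqref{err3} completes the proof.
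\end{proof}

\subsection{Fourth Moment: the Main Term}\label{four}
Put $\alpha_3=s_3+s_4$ and $\alpha_4=s_3-s_4$. The eight numbers $z=\epsilon\cdot\alpha/2$ are then $\pm s_1\pm s_3$ and $\pm s_2\pm s_4$. Let $\bT$ be the spherical Hecke algebra outside $S$, generated by the probability measures $T_\fp$ on $K_\fp a(\varpi_\fp)K_\fp$. It acts on $H^{1+z}$ by the character $e_z$ with
\[
e_z(T_\fp)=\frac{N(\fp)^{1+z}+N(\fp)^{-z}}{N(\fp)+1}.
\]
With $\Theta_g,\Theta_g'$ as in Lemma \ref{L2}, define a linear form on $\bT$ by
\[
\Lambda(\mathsf A)=\int_{[G]}\int f(g)\,(\mathsf A\Theta_g)(x)\,\Theta_g'(x)\,dg\,dx .
\]
It is a finite combination of the integrals $\int R(f)(E_1^{h'}E_2)\,E_3^{h'}E_4$ with $h'\in G(\bA^S)$. So it converges and is holomorphic on $\cD$. By Lemma \ref{proj} and its proof, with $J_4=c_0J(s_1,s_2)\overline{J(\bar s_3,\bar s_4)}$,
\begin{equation}\label{per4}
\Lambda(T_\fq)=\frac{QJ_4}{Q+1}M_4(\alpha;\fn)+O\big(\tau(\fn)Q^{-1+\max(|\Re s_1|,|\Re s_2|)+\max(|\Re s_3|,|\Re s_4|)}\big).
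\end{equation}

Let $\fp_0$ be a prime of least norm not dividing $\fn$, and let $T=T_{\fp_0}$. By (F2), the spectrum of $T$ on $L^2([G])$ lies in $\{\pm1\}\cup[-c,c]$ with an absolute $c<1$. Call $s$ \emph{regular} if the eight numbers $e_z(T)$ are distinct and lie outside this set. If $|s|\log N(\fp_0)$ is small, this just says that the eight $z$ are distinct.

Let $I$ and $I'$ be the common kernels of the $e_{\pm s_1\pm s_3}$ and of the $e_{\pm s_2\pm s_4}$. They contain $\Pi=\prod(T-e_{\pm s_1\pm s_3}(T))$ and $\Pi'=\prod(T-e_{\pm s_2\pm s_4}(T))$ respectively. For regular $s$, any $\mathsf A\in I$ annihilates $\Theta_g^\circ$. The element $\Pi$ does so for all $s$, by continuity. Thus $\mathsf A\Theta_g=\mathsf A(\Theta_g-\Theta_g^\circ)$. Integrating over a Siegel set and applying Lemma \ref{L2} with $\Theta'_g=\Theta_g$, we find that $\mathsf A\Theta_g\in L^2$ and
\begin{equation}\label{PiL2}
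\|\Pi\Theta_g\|\ll N(\fp_0)^{O(1)}\|g\|^{\max(|\Re s_1|,|\Re s_3|)+\ve}.
\end{equation}
The same holds for $\Theta'_g$. For regular $s$, define elements of $L^2$ by
\[
\Theta_g^\natural=\Pi^{-1}(\Pi\Theta_g),\qquad\Theta_g'^\natural=\Pi'^{-1}(\Pi'\Theta'_g),
\]
where the inverses are taken in $L^2$. Then $\mathsf A\Theta_g=\mathsf A\Theta_g^\natural$ for $\mathsf A\in I$, because both sides lie in $L^2$ and have the same image under $\Pi$.

The function $\Theta_g^\natural$ is orthogonal to every character $\chi\circ\det$. To see this, take $\fp\nmid\fn\fp_0$ and move $T_\fp$ from $E_1$ to $E_3$ in $\int\Pi(E_1^gE_3)\,\chi\circ\det$. The integral then vanishes unless the two eigenvalues agree up to sign, and hence always, by continuity.

Put $\Lambda^\natural(\mathsf A)=\int f(g)\int_{[G]}(\mathsf A\Theta_g^\natural)\Theta_g'^\natural\,dx\,dg$. This converges by \eqref{PiL2} and \eqref{fint}, since $3/4+1/8<1$.

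\begin{prop}\label{exact}
If $s$ is regular and $|s|\log N(\fp_0)$ is small, then
\[
\Lambda=J_4\sum_\epsilon Y_4(\epsilon\alpha;\fn)\,e_{\epsilon\cdot\alpha/2}+\Lambda^\natural .
\]
\end{prop}
\begin{proof}
First let $s\in\cD$ be any regular point, $\mathsf A\in I$ and $\mathsf A'\in I'$. Lemma \ref{L2} and \eqref{fint} allow us to interchange the integrals in $\Lambda(\mathsf A\mathsf A')$. Hecke operators on $G$ are symmetric, so
\begin{equation}\label{AA}
\Lambda(\mathsf A\mathsf A')=\int f(g)\int_{[G]}(\mathsf A\Theta_g)(\mathsf A'\Theta'_g)\,dx\,dg=\Lambda^\natural(\mathsf A\mathsf A').
\end{equation}
Since $II'=I\cap I'$, it follows that $\Lambda-\Lambda^\natural=\sum_zc_z(s)e_z$. The $c_z$ are holomorphic on the regular set and independent of $\fq$.

Let $z_0=s_1+s_3$, and let $s$ be regular and close to $(2/3,0,2/3,0)$. The four $L$-series converge absolutely, so \eqref{Pet} and (F1) give $Q^{-z_0}M_4(\alpha;\fn)\to Y_4(\alpha;\fn)$. As $\Lambda^\natural(T_\fq)$ is bounded, \eqref{per4} yields $c_{z_0}=J_4Y_4(\alpha;\fn)$ at such points.

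To carry this to small $s$, put $\lambda=e_{z_0}(T)$ and write $\Pi\Pi'=(T-\lambda)\Pi^*$. On a connected neighbourhood of $\{(x,0,x,0):0<x\le2/3\}$ we have $|\lambda|>1$. There the holomorphic functions $\lambda^{-m}\Lambda(T^m\Pi^*)$ have successive differences $\lambda^{-m-1}\Lambda(T^m\Pi\Pi')$. These are locally $O(|\lambda|^{-m})$, by \eqref{PiL2} and the first equality in \eqref{AA}, which holds for $T^m\Pi$ and $\Pi'$ at every $s$. So the limit as $m\to\infty$ is holomorphic. At regular points it equals $e_{z_0}(\Pi^*)c_{z_0}$. By the identity theorem, $c_{z_0}=J_4Y_4(\alpha;\fn)$ for small regular $s$ as well.

Finally, $\Lambda^\natural(T_\fq)\to0$ by (F2), because $\Theta_g^\natural$ is orthogonal to the characters. Lemma \ref{sym} and \eqref{per4} give the other seven coefficients.
\end{proof}

\subsection{Mean Values over the Dual Spectrum}
For $\tY=(Y_v)_{v\mid\infty}$ with $Y_v\ge1$, put $Y=\prod Y_v$. Let $\cS(\fc,\tY)$ be the set of cuspidal $\sigma$ on $G$ with conductor dividing $\fc$ and $C(\sigma_v)\le Y_v$ for $v\mid\infty$. Recall that $C(\sigma_v)\asymp1+|\text{Casimir eigenvalue}|$. Parts (i) and (ii) below are of a standard type, cf.\ \cite{DI}.

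\begin{prop}\label{mean}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\sum_{\sigma\in\cS(\fc,\tY)}\big|\sum_{N(\fm)\asymp X}b(\fm)\lambda_\sigma(\fm)\big|^2\ll(X+N(\fc)Y)^{1+\ve}\sum|b(\fm)|^2$.
\item[(ii)] $\sum_{\sigma\in\cS(\fc,\tY)}|\lambda_\sigma(\fq)|^2\ll(N(\fc)Y+(QY)^{1/2})^{1+\ve}$.
\item[(iii)] $\sum_{C(\sigma)\le C}|L(1/2+s,\sigma)|^8\ll C^{2+\ve}(1+|s|)^{O_\ve(1)}$ for $0\le\Re s\le1/4$, the sum being over all cuspidal $\sigma$ on $G$.
\end{enumerate}
\end{prop}

We use Poincar\'e series. Let $b$ be a finitely supported function on ideals, $\rho\in C_c^\infty((1,2)^d)$ and $\beta\in C_c(F_\infty)$. Define
\[
\Psi(n(u)a(y)\bar n(x)\kappa)=\psi(u)|y_f|^{1/2}b(y\fd)\rho(y_\infty)\beta(x)\qquad(x\in F_\infty,\ \kappa\in K_0(\fc)),
\]
with $\Psi=0$ elsewhere. Put $\cP=\sum_{\delta\in U(F)\backslash G(F)}\Psi(\delta\,\cdot)$. Given a second series $\cP'$, let $\Omega(z)=(\beta\star\beta')(z)=\int\beta(x+z)\overline{\beta'(x)}\,dx$.

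Unfold $\cP'$, apply the Bruhat decomposition to $\cP$, and use $wn(1/z)=n(-z)a(z^2)\bar n(z)$. For $u\in\bA_f$, the element $wn(u)$ lies in $B(\bA_f)K_0(\fc)$ exactly when $\fc$ divides the denominator $\fz$ of $u$. Up to constant factors depending only on $F$, we obtain
\begin{equation}\label{Kuz}
i(\fc)\langle\cP,\cP'\rangle=\Omega(0)\sum_\fm b(\fm)\overline{b'(\fm)}\int\rho\overline{\rho'}\,\frac{d^\times y}{|y|}+\cK(\fc),
\end{equation}
where
\[
\cK(\fc)=\sum_{\fz\subset\fc}\sum_{\fm,\fm'}\frac{b(\fm)\overline{b'(\fm')}}{N(\fm\fm')^{1/2}}\sum_{\substack{\xi\in F^\times\\\xi\fz^2\fd^2=\fm\fm'}}\mathrm{Kl}(\xi,\fm',\fz)\iint\rho(y)\overline{\rho'(y')}\,\psi_\infty\Big(-\frac{y+y'}z\Big)\Omega(z)\frac{dz\,d^\times y'}{|z|^2}.
\]
Here $y',z\in F_\infty^\times$ and $y=\xi z^2/y'$. The factor $\mathrm{Kl}$ is a Kloosterman sum modulo $\fz$ which \emph{does not depend on $\fc$}. By (F4) it is $\ll N(\fz)^{1/2+\ve}N(\fm+\fm'+\fz)^{1/2}$. In every term,
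\begin{equation}\label{Nz}
N(\fz)=N(\fd)^{-1}N(\fm\fm')^{1/2}|z|\,|yy'|^{-1/2}.
\end{equation}

Fix a non-zero product function $\rho\ge0$. Let $\beta\ge0$ be a product of smooth bumps of mass $1$ on $|x_v|\le c/Y_v$, with $c$ small. For $\sigma\in\cS(\fc,\tY)$, let $\phi\in\sigma$ be the newvector at finite places, with Kirillov function $\rho(y)/|y|$ at infinity. In the Kirillov model, the generator of $\bar n$ acts at $v$ by $y^{-1}$ times a second order operator with coefficients $O(C(\sigma_v))$. So $\bar n(x)$ moves $\phi$ by at most $\|\phi\|/2$ when $x\in\supp\beta$. Unfolding $\langle\cP,\phi\rangle$ and using (F2) and (F3), we see that the $\sigma$-component of $\cP$ satisfies
\begin{equation}\label{lower}
i(\fc)\|\cP^\sigma\|^2\gg\frac{(N(\fc)Y)^{-\ve}}{N(\fc)}\Big|\sum_\fm b(\fm)\lambda_\sigma(\fm)\Big|^2 .
\end{equation}

\begin{proof}[Proof of (i)]
The function $\sum_{\xi\in F^\times}\Psi(a(\xi)\,\cdot)$ on $B(F)\backslash G(\bA)$ has square norm $\ll Yi(\fc)^{-1}\sum|b(\fm)|^2$. By \eqref{lower} and Cauchy--Schwarz, it suffices to show that its support maps to $[G]$ with fibres of size $O(1+X/(N(\fc)Y))$.

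Suppose that $g=n(u)a(y)\bar n(x)\kappa$ and $\delta g$ both lie in the support, and let $(\delta_1,\delta_2)$ be the bottom row of $\delta$. Then $(\delta_1y,\delta_1u+\delta_2)$ is an idele of norm $\asymp1$ times the bottom row of some $\bar n(x')\kappa'$, with $|x'_v|\ll1/Y_v$ and $\kappa'\in K_0(\fc)$. After scaling $\delta$ by $F^\times$, this idele lies in a fixed compact set. As $|y|\asymp1/X$, (F5) leaves $O(1+X/(N(\fc)Y))$ choices of $\delta_1$, and then $O(1)$ choices of $\delta_2$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $\cP'=\cP$ and $b=\mathbf 1_{\{\fq\}}$. The first term of \eqref{Kuz} is $O(Y)$. In $\cK(\fc)$ we need $|\xi|_v\gg Y_v^2$ for all $v\mid\infty$. Hence $N(\fz)\ll Q/Y$, and there are $O(Q^\ve)$ values of $\xi$ for each $\fz$. The double integral is $O(YQ/N(\fz))$. Therefore $\cK(\fc)\ll Q^\ve(Y+(QY)^{1/2}/N(\fc))$, where the term $Y$ accounts for $\fq\mid\fz$. Apply \eqref{lower}.
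\end{proof}

\begin{proof}[Proof of (iii)]
We omit factors $C^\ve$ and polynomial factors in $|s|$. If $|s|>C^\ve$, the convexity bound suffices.

\emph{Step 1: Eisenstein series.} The analogue of (iii) for $\sigma=\chi\boxplus\bar\chi$ follows from
\begin{equation}\label{16}
\int_{C(\chi)^2\le C}|L(1/2+s,\chi)|^{16}d\chi\ll C^2 .
\end{equation}
This family has measure $O(C)$, and $L(\ve,\chi\bar\chi')\ll C^{1/2}$ by convexity. By duality and a contour shift, a Dirichlet polynomial of length $M$ therefore has square integral $\ll(M+C^{3/2})\sum|b(\fm)|^2$ over the family. The approximate functional equation for $L^8$ has length $C^2$, which proves \eqref{16}.

\emph{Step 2: the recursion.} By convexity and (i), part (iii) holds with some exponent $e\ge2$ in place of $2$. We shall deduce it with exponent $3-2/e$. The iterates of this map tend to $2$, so this suffices.

Let $b_0$ be multiplicative and supported on squarefree ideals, with $b_0(\fp)=4$ if $N(\fp)$ exceeds a large constant and $b_0(\fp)=0$ otherwise. Put $\mathsf D_\sigma(s)=\sum b_0(\fm)\lambda_\sigma(\fm)N(\fm)^{-1/2-s}$. At large primes, the quotient $\mathsf D_\sigma(s)/L(1/2+s,\sigma)^4$ has Euler factors $1+O((1+|\lambda_\sigma(\fp)|^2)N(\fp)^{-1-2\Re s})$. By (F2), the Dirichlet series of this quotient and of its reciprocal are absolutely $O(C(\sigma)^\ve)$ for $\Re s\ge\ve$. Apply the approximate functional equation to $L^4$, separate variables by Mellin inversion, and subdivide dyadically. It then suffices to bound
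\[
\mathsf S=\sum_\sigma\Big|\sum_\fm b(\fm)\lambda_\sigma(\fm)\Big|^2,\qquad b(\fm)=\frac{b_0(\fm)}{N(\fm)^{1/2}}V\Big(\frac{N(\fm)}M\Big),\qquad M\le C^{2+\ve}.
\]
Here $V$ is a smooth bump, on whose derivatives we allow polynomial dependence. The sum is over $\sigma$ with $C(\sigma_v)\le Y_v$ for $v\mid\infty$ and conductor of norm $\ll C/Y$.

Let $C\le R\le C^2$. Let $\varphi\in C_c^\infty(0,\infty)$ be non-negative, and at least $1$ on a long fixed interval. By \eqref{lower},
\[
\mathsf S\ll\frac CY\,\mathsf T,\qquad\mathsf T=\sum_\fc\varphi\Big(\frac{N(\fc)}R\Big)i(\fc)\|\cP^{\rm cusp}\|^2 .
\]
We claim that
\begin{equation}\label{claim}
\mathsf T\ll Y\big(R+(C^2/R)^{e-1}\big).
\end{equation}
The choice $R=C^{2-2/e}$ then gives $\mathsf S\ll C^{3-2/e}$, as required. The series $\cP$ is orthogonal to the characters, so \eqref{Kuz} gives
\begin{equation}\label{Tsplit}
\mathsf T=O(RY)+\sum_\fc\varphi\Big(\frac{N(\fc)}R\Big)\cK(\fc)-\sum_\fc\varphi\Big(\frac{N(\fc)}R\Big)i(\fc)\|\cP^{\rm cont}\|^2 .
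\end{equation}

\emph{Step 3: spectral components.} Let $\sigma$ be cuspidal or Eisenstein, and for the moment let $\beta$ be arbitrary. Unfold $\langle\cP,\phi\rangle$ for $K_0(\fc)$-invariant $\phi\in\sigma$. Insert the Mellin transform $\tilde V$ and move to $\Re s=\ve$. Poles occur only for $\sigma=|\cdot|^{i\lambda}\boxplus|\cdot|^{-i\lambda}$, at $s=1/2\pm i\lambda$. Thus $\cP^\sigma$ is the sum of a \emph{regular part} and, for these $\sigma$ only, a \emph{polar part}.

The places outside $\fc\fd\infty$ give the Euler factors of $\mathsf D_\sigma$. At the other places use Cauchy--Schwarz in the Kirillov model and (F3). The regular part then has norm
\begin{equation}\label{upper}
\ll\frac{(MN(\fc)C(\sigma))^\ve}{i(\fc)}\|\beta\|_1\int_{(\ve)}|\tilde V(s)|\,|L(1/2+s,\sigma)|^4|ds| .
\end{equation}
In the coordinates $n(u)a(y)\bar n(x)$ the Casimir operator is $(y\partial_y)^2-y\partial_y+y\partial_u\partial_x$. So if $\beta$ is a smooth bump at scale $1/Y'_v$, repeated application of it supplies a further factor $\prod_v(1+C(\sigma_v)/Y'_v)^{-A}$ in \eqref{upper}.

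\emph{Step 4: exchanging the level.} Write $\fz=\fc\fc'$ and use \eqref{Nz}. This gives
\begin{equation}\label{switch}
\sum_\fc\varphi\Big(\frac{N(\fc)}R\Big)\cK(\fc)=\frac1{2\pi i}\int\tilde\varphi(-\nu)(RN(\fd))^{-\nu}\sum_{\fc'}N(\fc')^{-\nu}\cK_\nu(\fc')\,d\nu .
\end{equation}
Here $\cK_\nu$ arises from $\cK$ on multiplying $b,\overline{b'}$ by $N(\cdot)^{\nu/2}$, multiplying $\rho,\overline{\rho'}$ by $|\cdot|^{-\nu/2}$, and multiplying $\Omega$ by $|z|^\nu$. Take $\Re\nu$ slightly larger than $e-1$.

Split $\Omega(z)|z|^\nu$ smoothly into dyadic pieces $|z_v|\asymp1/Y'_v$, where $Y'_v\gg Y_v$. The Dirac mass on $\bR$ equals $\beta_1''+\beta_2$ for some $\beta_1,\beta_2\in C_c(\bR)$. By rescaling, each piece is therefore $YY'^{-1-\Re\nu}$ times a sum of $2^d$ terms $\beta\star\beta'$. Up to powers of $1+|\nu|$, both factors have bounded mass and $\beta$ is smooth at scale $1/Y'_v$.

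The pieces vanish at $0$. So \eqref{Kuz} expresses $\cK_\nu(\fc')$ through inner products of Poincar\'e series of level $\fc'$, with no diagonal term. Expand these spectrally. By \eqref{upper}, products of two regular parts contribute to \eqref{switch} at most an average over $s$ of
\[
\Big(\frac MR\Big)^{\Re\nu}Y\sum_{\tY'}\sum_{\fc'}(Y'N(\fc'))^{-1-\Re\nu+\ve}\int_{\sigma\text{ of level }\fc'}|L(1/2+s,\sigma)|^8\prod_v\Big(1+\frac{C(\sigma_v)}{Y'_v}\Big)^{-A}d\sigma .
\]
By the inductive hypothesis and \eqref{16}, this converges and is $O(Y(C^2/R)^{e-1})$. In the last sum of \eqref{Tsplit}, the products of two regular parts are non-negative and may be dropped.

\emph{Step 5: the polar parts.} These have size about $M$, and we must show that they cancel in \eqref{Tsplit}. The representations $\sigma=|\cdot|^{i\lambda}\boxplus|\cdot|^{-i\lambda}$ contribute to $i(\fc)\|\cP\|^2$ a constant times
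\[
\int_\bR\frac{\mathsf h(\lambda)}{|\zeta_F(1+2i\lambda)|^2}\iint\tilde V(s)\tilde{\overline V}(s')M^{s+s'}\mathsf D_\sigma(s)\mathsf D_\sigma(s')\,\theta(\fc)\,ds\,ds'\,d\lambda .
\]
Each contour consists of the line $\Re s=\ve$ and loops of radius $\ve$ around $1/2\pm i\lambda$. The factor $\mathsf h(\lambda)$ is the integral of $\Omega$ against a bounded matrix coefficient. The function $\theta$ is multiplicative, with
\[
\theta(\fp^j)=\frac1{i(\fp^j)}\,\frac{\langle\mathrm{pr}_j\mathsf v_s,\mathsf v_{\bar s'}\rangle}{\langle\mathrm{pr}_0\mathsf v_s,\mathsf v_{\bar s'}\rangle},\qquad\mathsf v_s=\mathbf 1_{\ord(y\fd)=0}+b_0(\fp)N(\fp)^{-s}\mathbf 1_{\ord(y\fd)=1}.
\]
Here $\mathrm{pr}_j$ is the projection onto $K_0(\fp^j)$-fixed vectors in the Kirillov model. For $\cK_\nu(\fc')$ the formula is the same, with two changes. The factor $\tilde V(s)M^s$ becomes $\tilde V(s+\nu/2)M^{s+\nu/2}$, and likewise for $s'$. Also $\mathsf h$ becomes a function $\mathsf h_\nu$ with $\mathsf h_0=\mathsf h$, which is holomorphic for $\Re\nu>-1$ and satisfies
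\[
\mathsf h_\nu(\lambda)\ll\int|\Omega(z)|\,|z|^{\Re\nu}dz\ll Y^{-\Re\nu}.
\]
If at least one variable is on a loop, the integrand decays rapidly in $\lambda$.

The denominator in $\theta(\fp^j)$ is $\asymp1$, so $\theta(\fc)\ll N(\fc)^{-1+\ve}$. The terms with exactly one loop are therefore $O(M^{1/2})=O(R)$ in both sums of \eqref{Tsplit}; in \eqref{switch} we first move these terms to $\Re\nu=2\ve$.

Suppose both variables are on loops. Then $\mathsf v_s$ and $\mathsf v_{\bar s'}$ lie within $O(N(\fp)^{-1/2+\ve})$ of the spherical line. Hence $\theta(\fp^j)=N(\fp)^{-j}(1+O(N(\fp)^{-1+2\ve}))$, and $\sum_\fc\theta(\fc)N(\fc)^{-\nu}$ is $\zeta_F(1+\nu)$ times a bounded holomorphic function for $\Re\nu\ge-1+3\ve$. In the last sum of \eqref{Tsplit} write $\varphi(x)=\frac1{2\pi i}\int\tilde\varphi(\nu)x^{-\nu}d\nu$. Move to $\Re\nu=-1+3\ve$, both there and in \eqref{switch}. All the modifications are trivial at $\nu=0$, so the two residues at this simple pole are equal, and they cancel in \eqref{Tsplit}. The remaining integrals are $O(M/R)$ and $O(M\cdot(R/M)\cdot Y)$. This proves \eqref{claim}.
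\end{proof}

\subsection{Fourth Moment: the Error Term}
We now prove Theorem \ref{C} for $r=4$, in the notation of \S\ref{four}. Let $Q\asymp X$ be large and $N(\fn)\le L\le X$. Then $N(\fp_0)\ll\log X$ and $|S|\ll\log X/\log\log X$. Take
\[
s=(8\zeta,2\zeta,4\zeta,\zeta),\qquad|\zeta|=(\log\log X)^{-2}.
\]
This point is regular, and $\Pi^{-1},\Pi'^{-1}$ have norm $O(|\zeta|^{-4})$. By \eqref{PiL2}, $\Theta_g^\natural$ and $\Theta_g'^\natural$ have norm $O((X\|g\|)^\ve)$. Proposition \ref{exact} and \eqref{per4} give
\begin{equation}\label{err4}
M_4(\alpha;\fn)-P_4(\alpha;\fn)\ll|\Lambda^\natural(T_\fq)|+X^{-1+\ve}.
\end{equation}
The left side is holomorphic and even in $\zeta$, and the logarithm of a sum of moduli of holomorphic functions is subharmonic. The mean of $\log|\Re\zeta|$ over our circle is $\log(|\zeta|/2)$. So it suffices to prove the bounds of Theorem \ref{C} for the shifted error terms with $\Re\zeta>0$, up to a factor $(\Re\zeta)^{-O(\log X/\log\log X)}$. We omit this factor and $(X\|g\|)^\ve$.

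\emph{Continuous spectrum.} Let $\fn_1$ be the product of the primes dividing $\fn$ exactly once, and let $\fp\mid\fn_1$. The function $\Theta_g$ is invariant under the Iwahori subgroup $K_\fp\cap K'_\fp$, where $K'_\fp=g_\fp K_\fp g_\fp^{-1}$. In a unitary principal series, the Iwahori-fixed space is zero or is spanned by the $K_\fp$-fixed and $K'_\fp$-fixed lines. The cosine of the angle between these lines is at most $2\sqrt2/3$. So the norm of an Iwahori-fixed vector is at most a constant times the sum of the norms of its two averages.

The averages of $\Theta_g$ over $K_\fp$ and $K'_\fp$ are $O(N(\fp)^{-1/2+\ve})$ times translates of $\Theta_{g'}$, where $g'$ is $g$ with its $\fp$-component removed. These averages commute with $\Pi^{\pm1}$. By induction, the continuous part of $\Theta_g^\natural$ has norm $O(N(\fn_1)^{-1/2})$. The operator $T_\fq$ has norm at most $2Q^{-1/2}$ on the continuous spectrum. By \eqref{fint}, the contribution to $\cR_4(\fq;L)$ is
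\[
\ll Q^{-1/2}\sum_{N(\fn)\le L}N(\fn_1)^{-1/2}\ll(L/Q)^{1/2}.
\]
This is acceptable in both bounds, and so is the last term of \eqref{err4}.

\emph{Cuspidal spectrum.} Only $\sigma$ of conductor dividing $\fn$ occur. For $\phi\in\sigma$ spherical outside $S$ we have $\langle\Theta_g^\natural,\phi\rangle=\langle E_1^gE_3,\phi\rangle$. Unfold $E_1^g$, and let $S'$ consist of the places dividing $\fn\fd\infty$. Up to a factor $e^{O(|S|)}$, we get $L(\frac12+s_1+s_3,\sigma)L(\frac12+s_1-s_3,\sigma)$ times an integral bounded by
\[
\int_{K_{S'}}H(\kappa g)^{1/2+\Re s_1}\int_{F_{S'}^\times}|y|^{\Re s_1-1/2}\,|\cW_3(a(y))\,\cW_\phi(a(y)\kappa)|\,d^\times y\,d\kappa .
\]
Since $\Re s_1-|\Re s_3|=4\Re\zeta$, the function $|y|^{\Re s_1-1/2}\cW_3(a(y))$ has $L^2$-norm at most $(\Re\zeta)^{-O(|S|)}$. Use Cauchy--Schwarz, (F3), and Harish-Chandra's bound $\int_KH(\kappa g)^{1/2}d\kappa\ll\|g\|^{-1/2+\ve}$. The integral is then $O(C(\sigma)^\ve\|g\|^{-1/2}\|\phi\|)$.

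The Casimir operator at $v$ sends $E_1^gE_3$ to a combination of such products, of other weights, with coefficients $O(\|g_v\|)$. So we may insert a factor $\prod_{v\mid\infty}(1+C(\sigma_v)/\|g_v\|)^{-A}$. The same applies to $\Theta'_g$. Thus the cuspidal part of $\int(T_\fq\Theta_g^\natural)\Theta_g'^\natural$ is
\[
\frac{Q^{1/2}}{Q+1}\sum_\sigma\lambda_\sigma(\fq)\,b_\sigma(g),\qquad b_\sigma(g)\ll\frac{\cL_\sigma}{\|g\|}\prod_{v\mid\infty}\Big(1+\frac{C(\sigma_v)}{\|g_v\|}\Big)^{-A}.
\]
Here $b_\sigma(g)$ is independent of $\fq$, and $\cL_\sigma=\prod_{j\in\{1,3,4,12\}}|L(1/2+j\zeta,\sigma)|$.

Restrict to $N(\fn)\asymp L'\le L$ and $\|g_v\|\asymp Y_v$. On this range $\int|f(g)|\,\|g\|^{-1}dg\ll L'^{-1/2}Y^{-2}$. By the rapid decay it is enough to treat $\sigma\in\cS(\fn,\tY)$. A conductor of norm $\asymp L''$ divides $O(L'/L'')$ of the ideals $\fn$, so Proposition \ref{mean}(iii) gives
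\[
\sum_{N(\fn)\asymp L'}\ \sum_{\sigma\in\cS(\fn,\tY)}\cL_\sigma^2\ll(L'Y)^2 .
\]
For a single $\fq$ and $L\le Q^{1/2}$, Cauchy--Schwarz and Proposition \ref{mean}(ii) bound the contribution to $\cR_4(\fq;L)$ by
\[
\frac{L'Y}{Q^{1/2}L'Y^2}\big(L'^2Y+L'(QY)^{1/2}\big)^{1/2}\ll Y^{-1/2}L^{1/2}Q^{-1/4}.
\]
For the sum over $\fq$, Cauchy--Schwarz and the dual of Proposition \ref{mean}(i) give instead
\[
\frac{(XY)^{1/2}}{L'Y^2}\sum_{N(\fn)\asymp L'}\Big(\sum_{\sigma\in\cS(\fn,\tY)}\cL_\sigma^2\Big)^{1/2}\ll Y^{-1/2}(XL)^{1/2}.
\]
Summing over dyadic $L'$ and $\tY$ proves both bounds.\qed

\subsection{Fifth Moment}
The factor $L(1/2,\pi)^4$ vanishes for odd $\pi$. So the approximate functional equation gives
\[
M_5(\fn)=2\sum_\fm\frac{V(N(\fm)Q^{-1/2})}{N(\fm)^{1/2}}\sum_{\fe\mid(\fm,\fn)}M_4(\fm\fn\fe^{-2}),\qquad V(y)=\frac1{2\pi i}\int_{(2)}\gamma(z)y^{-z}\frac{dz}z .
\]
Terms with $N(\fm)>X^{1/2+\ve}$ are negligible. Replacing $M_4$ by $P_4$ therefore contributes $O(X^\ve\cR_4(\fq;LX^{1/2+\ve})+X^{-1})$ to $\cR_5(\fq;L)$. By \eqref{rec}, what remains is
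\[
\frac2{2\pi i}\int_{(2)}\mathsf B(z)\frac{dz}z,\qquad\mathsf B(z)=\sum_{\epsilon}Q^{(\epsilon\cdot\alpha+z)/2}Y_5(\epsilon\alpha,z;\fn)\Big|_{\alpha=0},
\]
where $\epsilon$ and $\alpha$ have four entries. Move to $\Re z=-1/8$, crossing only the pole at $0$. By \eqref{Abound} and Cauchy's estimate in $\alpha$, the new integral is $O(Q^{-1/16+\ve}N(\fn)^{-3/8})$.

The sum over sign vectors with product $-1$ has the same value $\mathsf B(z)$ at $\alpha=0$, as we see on replacing $\alpha_1$ by $-\alpha_1$. Hence $P_5(0,0,0,0,z;\fn)=\mathsf B(z)+\mathsf B(-z)$, and twice the residue of $\mathsf B(z)/z$ is $P_5(\fn)$. We conclude that
\[
\cR_5(\fq;L)\ll X^\ve\big(\cR_4(\fq;LX^{1/2+\ve})+(L/X^{1/2})^{1/8}\big).
\]
Summing over $\fq$ completes the proof of Theorem \ref{C}.\qed

\medskip
Let $0<\beta<\alpha_r^*$, or let $0<\beta<\beta_r^*$ and discard a sparse set of primes. By Theorem \ref{C} and Markov's inequality, there is $\eta>0$ such that
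\begin{equation}\label{star}
\cR_r(\fq;Q^\beta)\ll Q^{-\eta}.
\end{equation}
From now on $\fq$ runs through primes satisfying \eqref{star}.

\subsection{Removing the Harmonic Weight}
Following Kowalski and Michel \cite{KM}, we replace $L(1,\pi,\Ad)$ by a short Dirichlet polynomial. Let $V:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,1]$. For small $\delta>0$ put
\begin{equation}\label{Api}
\mathsf a_\pi=\sum_\fl x(\fl)\lambda_\pi(\fl^2),\qquad x(\fl)=\sum_\fe\frac{V(N(\fl\fe^2)Q^{-\delta})}{N(\fl\fe^2)} .
\end{equation}

\begin{lemma}\label{remove}
For some $\eta'>0$ we have $\sum_\pi\omega_\pi L(1/2,\pi)^r|L(1,\pi,\Ad)-\mathsf a_\pi|\ll Q^{-\eta'}$.
\end{lemma}
\begin{proof}
Let $Z=Q^{\min(\beta/4,\eta)}$ and $\pi_0\in\cF(\fq)$. The amplifier $\sum_{N(\fp)\le Z}(\lambda_{\pi_0}(\fp)\lambda_\pi(\fp)-\lambda_\pi(\fp^2))$ is $\gg Z/\log Z$ at $\pi=\pi_0$. By \eqref{Pasy} and \eqref{star}, the sum of its square against $\omega_\pi L(1/2,\pi)^r$ is $O(ZQ^\ve)$. By positivity,
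\begin{equation}\label{amp}
\omega_{\pi_0}L(1/2,\pi_0)^r\ll Q^\ve/Z .
\end{equation}
Each $\Ad\pi$ is cuspidal of conductor $\fq^2$, since $\pi_\fq$ is special. It determines $\pi$ up to twists by the finitely many quadratic characters unramified at all finite places \cite{Ram}. By \cite[Theorem 1.1]{HT}, at most $O(Q^{O(\nu)})$ of the functions $L(s,\pi,\Ad)$ vanish in $\Re s\ge1-\nu$, $|\operatorname{Im}s|\le Q$. For small fixed $\nu$ these $\pi$ are acceptable by \eqref{amp}, as $L(1,\pi,\Ad)$ and $\mathsf a_\pi$ are $O(Q^\ve)$.

For the other $\pi$, the Borel--Carath\'eodory and three circles theorems give $L(s,\pi,\Ad)\ll Q^\ve$ in $\Re s\ge1-\nu/2$, $|\operatorname{Im}s|\le Q/2$. A contour shift then gives $L(1,\pi,\Ad)-\mathsf a_\pi\ll Q^{-\delta\nu/3}$. Since $M_r(\cO)\ll Q^\ve$, the lemma follows.
\end{proof}

\section{Weighted Equidistribution of $\lambda_\pi(\fp)$}\label{s3}

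\begin{proof}[Proof of Theorem \ref{D}]
By \eqref{star} and \eqref{Pasy}, $M_r(\fp^j)/M_r(\cO)\to A_r(0;\fp^j)/A_r(0;\cO)$ for each $j\ge0$. Put $x=2\cos\theta$. By the definition of $A_r$, the limit is the integral of the polynomial $\sin((j+1)\theta)/\sin\theta$ against the stated measure. This polynomial takes the value $\lambda_\pi(\fp^j)$ at $x=\lambda_\pi(\fp)$. These polynomials span a dense subspace of $C[-2,2]$, so (F1) finishes the proof.
\end{proof}

\section{Weighted Low-lying Zeros}\label{s4}

\subsection{Explicit Formula}
By (F1) and the prime ideal theorem, the explicit formula takes the following form, without GRH (see \cite{ILS} and \cite[\S4.1]{WYZ}):
\begin{equation}\label{explicit}
D(\pi;\Phi)=\hat\Phi(0)+\frac{\Phi(0)}2-2\sum_{j=1}^2\sum_{\fp\ne\fq}\frac{\lambda_\pi(\fp^j)\log N(\fp)}{N(\fp)^{j/2}\log c_\pi}\,\hat\Phi\Big(\frac{j\log N(\fp)}{\log c_\pi}\Big)+o(1).
\end{equation}
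The error term is uniform in $\pi$.

\subsection{The Polynomial $g_r$}

\begin{lemma}\label{poly}
Fix $\fl$. For $\fp\nmid\fl$ with $N(\fp)=Q^u\le Q$,
\[
P_r(\fp\fl)=\frac{C_r\ell_r}{N(\fp)^{1/2}}\Big(A_r(0;\fl)\,g_r(u)+O_\fl\Big(\frac1{\log Q}+\frac1{N(\fp)}\Big)\Big).
\]
\end{lemma}
\begin{proof}
For $\alpha\ll1/\log Q$, the Euler product shows that $N(\fp)^{1/2}A_r(\alpha;\fp\fl)$ equals $A_r(0;\fl)\sum_iN(\fp)^{-\alpha_i}$, up to the stated error. Arguing as for \eqref{Pasy}, we obtain the lemma with $g_r(u)$ replaced by
\[
\frac{d}{d\theta}\log\Sigma\big[e^z+\theta e^{(1-2u)z}\big]\Big|_{\theta=0}.
\]
The coefficient $[z^{2i}]z^je^{xz}$ is the $j$th derivative of $x^{2i}/(2i)!$. By \eqref{det}, the last display is therefore the trace of an endomorphism of the even polynomials of degree at most $2r-2$. This endomorphism sends $p(x)$ to the unique such polynomial congruent to $p(x-2u)$ modulo $(x-1)^r$. In the basis $(x^2-1)^i$, $0\le i<r$, its diagonal entries are
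\[
d_i=\operatorname*{Res}_{x=1}\frac{2x((x-2u)^2-1)^i}{(x^2-1)^{i+1}} .
\]
For small $y$, integration around $x=1$ gives
\[
\sum_{i\ge0}d_iy^i=\frac1{2\pi i}\oint\frac{2x\,dx}{x^2-1-y((x-2u)^2-1)}=\frac1{1-y}\Big(1-\frac{2uy}{\sqrt{(1-y)^2+4u^2y}}\Big).
\]
So the trace $d_0+\dots+d_{r-1}$ is the coefficient of $y^{r-1}$ in
\[
\frac1{(1-y)^2}-2\sum_{j\ge0}(-1)^j\binom{2j}j\frac{u^{2j+1}y^{j+1}}{(1-y)^{2j+3}},
\]
which is \eqref{gr}.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Choose $\beta$ as in \eqref{star} with $\supp\hat\Phi\subset(-\beta,\beta)$. For Theorem \ref{A}, let $\mathsf a_\pi=1$ and $x(\fl)=\mathbf 1_{\fl=\cO}$. For Theorem \ref{B}, define these by \eqref{Api}, with $\delta$ small in terms of $\eta$ and $\supp\hat\Phi$. In that case GRH gives $D(\pi;\Phi)\ll\log Q$, so Lemma \ref{remove} allows us to replace $L(1,\pi,\Ad)$ by $\mathsf a_\pi$. In both cases it remains to average \eqref{explicit} with the weights $\omega_\pi L(1/2,\pi)^r\mathsf a_\pi$. The moduli of these weights have sum $O(\ell_r)$, by Lemma \ref{remove} and the evaluation of their total below.

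Expand $\lambda_\pi(\fp^j)\lambda_\pi(\fl^2)$ by the Hecke relations. All resulting ideals have norm at most $Q^\beta$. By \eqref{star}, replacing $M_r$ by $P_r$ costs $O(Q^{-\eta+O(\delta)})=o(1)$.

We have $x(\fl)\ll N(\fl)^{-1}$, and $x(\fl)$ has a limit $x_\infty(\fl)\ge0$ with $x_\infty(\cO)>0$. By \eqref{Pasy}, each $\fl$ contributes $O(\ell_rN(\fl)^{-2+\ve})$, so we may pass to the limit term by term. The total weight is asymptotic to
\[
C_r\ell_r\sum_\fl x_\infty(\fl)A_r(0;\fl^2),
\]
and the last sum is positive. For fixed $\fl$, the terms of \eqref{explicit} with $j=2$ or $\fp\mid\fl$ contribute $O_\fl(\ell_r/\log Q)$ by \eqref{Pasy}. By Lemma \ref{poly} and the prime ideal theorem, the remaining primes contribute
\[
-2C_r\ell_rA_r(0;\fl^2)\int_0^1g_r(u)\hat\Phi(u)\,du+o(\ell_r).
\]
Since $\supp\hat\Phi\subset(-1,1)$, we have $\Phi(0)/2=\int_0^1\hat\Phi(u)\,du$. The weighted average of $D(\pi;\Phi)$ therefore tends to
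\[
\hat\Phi(0)+\int_0^1(1-2g_r(u))\hat\Phi(u)\,du=\int_\bR\Phi(x)W_r(x)\,dx .
\]
This proves both theorems.\qed

\end{document}
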